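\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PDO}{$\Psi$DO}

\title[Thermoacoustic tomography across an interface]{Thermoacoustic tomography across an interface: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Stefanov and Uhlmann states that, for a sound speed with a jump, the error operator of their time reversal method has norm less than one if every singularity of the source has an escaping branch. We show that this is false in that generality: two waves meeting at the interface can cancel their common escaping branch. We give a short proof of the same conclusion under a visibility condition that accounts for such meetings. The new condition follows from the original one when they do not occur, and also in the examples of Stefanov and Uhlmann. The proof uses neither geometric optics parametrices nor Tataru's unique continuation theorem.
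\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inverse source problem of thermoacoustic and photoacoustic tomography in a medium with an interface. Tissue heated by an electromagnetic pulse launches a pressure wave, and one wants to compute the initial pressure from a recording made outside the body. In brain imaging the wave has to cross the skull, where sound is much faster than in soft tissue.

We work in the setting of \cite{SU}. Thus $\Omega\subset\R^n$ is a smooth bounded domain, and $\Gamma\subset\Omega$ is a smooth closed hypersurface, possibly disconnected. The speed $c$ equals $1$ outside $\Omega$, and is smooth and positive up to $\Gamma$ from each side. Its one-sided limits satisfy
\begin{equation}\label{jump}
c_{\rm int}\neq c_{\rm ext}\quad\text{at every point of }\Gamma.
\end{equation}
The source $f$ is supported in a compact set $\cK\subset\Omega\setminus\Gamma$, and the pressure solves
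\begin{equation}\label{wave}
c^{-2}u_{tt}=\Delta u\quad\text{in }\R\times\R^n,\qquad u|_{t=0}=f,\qquad u_t|_{t=0}=0.
\end{equation}
The equation holds across $\Gamma$ in the sense of distributions, which encodes the continuity of $u$ and of its normal derivative. One wants to find $f$ from $\Lambda_1f=u|_{[0,T]\times\partial\Omega}$.

For smooth $c$, Stefanov and Uhlmann \cite{SU09} inverted $\Lambda_1$ by a Neumann series. Their Theorem~2.1 in \cite{SU}, restated in \cite{QSUZ}, extends this to the present setting. Rays now branch at $\Gamma$, and the hypothesis is that each singularity over $\cK$ has one branch that is outside $\bar\Omega$ at time $T$. The argument constructs the reflected, transmitted and evanescent waves by geometric optics, computes their energies, and extends Tataru's theorem across $\Gamma$.

\emph{That theorem is false as stated.} A ray leaving $\Gamma$ can be fed by two incident rays, one from each side, and their contributions can cancel. Theorem~\ref{thm_counter} turns this into a counterexample with $\Omega$ a ball and $\Gamma$ convex. So the hypothesis has to be changed. Theorem~\ref{thm_main} gives the whole conclusion of \cite[Theorem~2.1]{SU} under a corrected hypothesis. The original hypothesis implies the corrected one, with the same $\cK$ and $T$, when only one wave is incident at each branching of the escaping paths, which is the situation analyzed in \cite[\S4]{SU}. It also does so in both examples of \cite{SU}.

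The proof rests on one observation. The solution has two Cauchy data on $\Gamma$. Each of the four rays at a point of $\Gamma$ carries one linear combination of them, and by \eqref{jump} any two of these combinations are independent. Hence regularity along two rays gives regularity along all four. No amplitudes have to be computed, since the closed graph theorem turns regularity into an estimate. Uniqueness then reduces to the absence of compactly supported eigenfunctions of $c^2\Delta$.

Several of these ideas come from earlier work. The reduction to an energy estimate, Lemma~\ref{lem_K}, is due to Stefanov and Uhlmann \cite{SU09,SU}. The passage from regularity to that estimate follows Bardos, Lebeau and Rauch \cite{BLR}. The factorization in section~\ref{sec_int} is the classical approach to transversal reflection, see \cite{Taylor} and \cite[\S24.2]{H}. Interference at an interface is known in control theory. Gagnon \cite{G} points it out and, for piecewise constant speeds in the plane, applies recursively the rule that two observed outgoing rays determine the two incoming ones. He works with defect measures, for which see also Miller \cite{M}. Caday, de Hoop, Katsnelson and Uhlmann \cite{CHKU} use cancellation to suppress multiple reflections, under a recursive escapability condition. Definition~\ref{def_c} is modeled on \cite{G,CHKU}. Multipliers give another approach to observability across interfaces, under sign conditions on the jumps \cite{EIMO}. We know of no earlier counterexample to \cite[Theorem~2.1]{SU}.

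\section{Main result}

Let $H_D(\Omega)$ be $H^1_0(\Omega)$ with the norm $\|\nabla f\|_{L^2}$. Let $H_D(\cK)$ be the closure in it of the smooth functions supported in the interior of $\cK$, and let $\Pi_\cK$ be the orthogonal projection onto $H_D(\cK)$. Any other closed subspace of functions supported in $\cK$ would do in Theorem~\ref{thm_main}.

The back-projection of \cite{SU09,SU} is $A_1h=v(0,\cdot)$, where
\begin{equation}\label{back}
c^{-2}v_{tt}=\Delta v\ \text{ in }(0,T)\times\Omega,\qquad v|_{[0,T]\times\partial\Omega}=h,\qquad [v,v_t]|_{t=T}=[\phi,0],
\end{equation}
and $\phi$ is the harmonic extension of $h(T,\cdot)$ to $\Omega$. The error operator $K$ on $H_D(\cK)$ is defined by
\[
\Pi_\cK A_1\Lambda_1=\Id-K.
\]

We next describe the rays. A \emph{segment} is a maximal unit speed geodesic $t\mapsto\gamma(t)$ of the metric $c^{-2}\dd x^2$ in $\R^n\setminus\Gamma$, together with its time parameter. Its \emph{slowness} is $\xi=c^{-2}\dot\gamma$, so that $|\xi|=1/c$. Its \emph{reversal} is $t\mapsto\gamma(-t)$. We say that $u$ is $H^s$ \emph{along} $\gamma$ if it is microlocally $H^s$ at all the covectors $(t,\gamma(t);-\mu,\mu\xi(t))$, $\mu\ne0$.

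Fix a time $t_0$, a point $x_0\in\Gamma$, and a vector $\xi'$ tangent to $\Gamma$ at $x_0$, with $c|\xi'|\neq1$ on both sides. Consider the segments with endpoint $(t_0,x_0)$ and tangential slowness $\xi'$ there. A side with $c|\xi'|<1$ has two of them, one arriving and one leaving. A side with $c|\xi'|>1$ has none. If there are any, we call $(t_0,x_0,\xi')$ a \emph{vertex}. So a vertex has four segments, or two in the case of total reflection. Tangency on either side is excluded, as in \cite[\S4.9]{SU}. A \emph{path} is a finite chain of segments, each leaving the vertex at which the previous one arrives. The hypothesis of \cite[Theorem~2.1]{SU} is:
\begin{equation}\label{V}\tag{V}
\parbox{0.82\textwidth}{for each segment $\gamma$ with $\gamma(0)\in\cK$, either $\gamma$ or its reversal begins a path that is outside $\bar\Omega$ at time $T$.}
\end{equation}

Call a segment \emph{silent} if the solution of \eqref{wave} is $H^s$ along it for all $s$ and all $f\in L^2$ supported in $\cK$. For instance, $\gamma$ is silent if $\gamma(0)$ is defined and lies outside $\cK$, see section~\ref{sec_prel}.

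\begin{definition}\label{def_c}
The \emph{controlled} segments form the smallest family that
\begin{itemize}
\item[(i)] contains each segment that is outside $\bar\Omega$ at time $T$;
\item[(ii)] contains each silent segment;
\item[(iii)] is invariant under reversal;
\item[(iv)] contains all the segments at a vertex as soon as it contains half of them, that is, two out of four or one out of two.
\end{itemize}
\end{definition}

The corrected hypothesis is:
\begin{equation}\label{C}\tag{C}
\text{each segment $\gamma$ with $\gamma(0)\in\cK$ is controlled.}
\end{equation}
Like \eqref{V}, it allows total reflections, and it puts no restriction on the branches that are not used. Those may be trapped or tangent to $\Gamma$.

\medskip
\textbf{Example 1.} Suppose that the paths in \eqref{V} can be chosen so that, whenever a second segment arrives at a vertex of the path, that segment is silent. Then \eqref{C} holds. Indeed, the last segment of the path is controlled by (i). Rules (ii) and (iv) take us back to the first one, and (iii) handles the reversal.

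This covers smooth speeds. It also covers $\Gamma=\partial\Omega_0$ with $\Omega_0\supset\cK$ convex, $c=1$ outside $\Omega_0$, and $c$ arbitrary inside. There the second arriving segment is a half-line outside $\Omega_0$, so it is not in $\cK$ at $t=0$.

\medskip
\textbf{Example 2.} Let $\Omega=B(0,R)$, let $\Gamma$ consist of spheres centered at $0$, and let $c$ be constant in each layer. This includes Examples 1 and 2 of \cite{SU}. Waves can now meet, but \eqref{V} still implies \eqref{C}, for any $\cK$ and $T$.

To see this, fix $\gamma$ with $\gamma(0)\in\cK$ and put $r_0=|\gamma(0)|$. The quantity $L=|x\wedge\xi|$ is conserved along segments and at vertices. Consider only segments with the same $L$ as $\gamma$. Their radial speed $c(1-c^2L^2/|x|^2)^{1/2}$ and the type of their vertices depend on $|x|$ only. The path in \eqref{V} passes through all radii from $r_0$ to $R$. So the spheres of $\Gamma$ with radius above $r_0$ are met at vertices with four segments. Moreover $\Theta(r_0)<T$, where $\Theta(r)$ is the time needed to move steadily outward from radius $r$ to radius $R$.

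We claim that a segment is controlled if it has a point or endpoint $(t,x)$ with $r_0\le|x|<R$ and $|t|+\Theta(|x|)<T$. Follow it in a time direction in which $|x|$ increases; then $|t|+\Theta(|x|)$ does not increase. In the outermost layer, we end up outside $\bar\Omega$ at time $T$ or $-T$. In any other layer we reach a vertex whose two outer segments are controlled, by induction on the layer, and (iv) applies. This proves the claim, which covers $\gamma$.

\medskip
\textbf{Example 3.} For a skull without symmetry, let $\cK\subset\Omega_0\Subset\Omega_1\Subset\Omega$ with $\Omega_0$, $\Omega_1$ convex and $\Gamma=\partial\Omega_0\cup\partial\Omega_1$. Let $c$ be arbitrary in $\Omega_0$, a constant greater than $1$ in the skull $\Omega_1\setminus\bar\Omega_0$, and $1$ outside. If \eqref{V} holds at time $T_0$, then \eqref{C} holds for $T>T_0+2\diam\Omega$. Indeed, a segment in the skull that touches $\partial\Omega_0$ at a time in $[0,T_0]$ has its other end at a vertex on $\partial\Omega_1$. That vertex has two outer segments, one outside $\bar\Omega$ at time $T$ and the other at time $-T$. So all such segments in the skull are controlled. Now apply (iv) backward along the path in \eqref{V}, starting from its first exit from $\Omega_0$.

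\medskip
We can now state the two results.

\begin{theorem}\label{thm_main}
Assume \eqref{C}. Then $\|K\|<1$ on $H_D(\cK)$. Hence $\Id-K$ is invertible, and every $f\in H_D(\cK)$ is given by the norm convergent series
\begin{equation}\label{series}
f=\sum_{m=0}^\infty K^m\Pi_\cK A_1h,\qquad h=\Lambda_1f.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm_counter}
For every $n\ge2$ there are a ball $\Omega$, a convex interface $\Gamma$, a speed $c$, a union $\cK$ of two closed balls and a time $T$ such that \eqref{V} holds, but $\|K\|=1$ and $\Id-K$ is not invertible.
\end{theorem}

\begin{remark}
The step that fails in \cite{SU} is in the proof of Proposition~5.1. The escaping energy is bounded from below for each microlocal piece of $f$, and the bounds are then added. This presupposes that the escaping waves of different pieces do not cancel.
\end{remark}

\begin{remark}
Theorem~\ref{thm_counter} is a failure of stability. It does not contradict uniqueness, and it leaves open whether \eqref{series} converges for each fixed $f$ under \eqref{V} alone. We do not claim that \eqref{C} is necessary for $\|K\|<1$.
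\end{remark}

\section{Preliminaries}\label{sec_prel}

The operator $Q^2=-c^2\Delta$, with domain $H^2(\R^n)$, is self-adjoint and nonnegative on $L^2(c^{-2}\dd x)$. For $f\in L^2$, the solution of \eqref{wave} is $u=\cos(tQ)f$. It is even in $t$ and propagates with speed at most $\max c$. Write $\mathbf u=[u,u_t]$ and
\[
E_U(\mathbf u)=\int_U\big(|\nabla u|^2+c^{-2}|u_t|^2\big)\,\dd x.
\]
Finite energy solutions in $\R^n$ conserve $E_{\R^n}$, and those in $\Omega$ with zero Dirichlet data conserve $E_\Omega$. We put
\[
Mf=(\nabla u,u_t)\big|_{t=T,\ x\notin\bar\Omega}.
\]
This map is continuous from $L^2$ to distributions on $\R^n\setminus\bar\Omega$. For $f\in H^1$, the energy outside $\Omega$ at time $T$ is $\|Mf\|_{L^2}^2$.

Besides the calculus of pseudo-differential operators (\PDO s) and the usual energy estimates, we quote three textbook facts. All of them concern smooth coefficients and involve no interface. In the last two, the variables are $(r,z)\in[0,\eps]\times\R^n$, with duals $(\sigma,\zeta)$, and $D_r=-\ii\partial_r$. A \emph{tangential} operator is a \PDO\ in $z$ depending smoothly on $r$.

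\begin{itemize}
\item[(F1)] The $H^s$ wave front set of a solution of a wave equation with smooth coefficients is a union of null bicharacteristics \cite[Theorem~26.1.4]{H}.

\item[(F2)] Let $S$ be tangential of order one, with real principal symbol $\lambda$. Let $W$ be continuous in $r$ with values in some Sobolev space, and let $(D_r-S)W\in C([0,\eps];H^m)$. If $W(r)\in H^m$ for one $r$, then $W\in C([0,\eps];H^m)$. Moreover, any \PDO\ $B(0)$ of order zero extends to a tangential $B$ with $[D_r-S,B]$ of order $-\infty$. The principal symbol and the essential support of $B$ are transported along the bicharacteristics of $\sigma-\lambda$. See \cite[\S23.1]{H}.

\item[(F3)] On distributions whose wave front set avoids $\{\zeta=0\}$, tangential operators act microlocally as \PDO s in $(r,z)$, with the same symbols \cite[Theorems~18.1.35 and 18.1.36]{H}.
\end{itemize}

If $\gamma(0)\notin\cK$, then $u$ vanishes near $(0,\gamma(0))$, so $\gamma$ is silent by (F1).

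\section{Analysis at the interface}\label{sec_int}

This section justifies rule (iv).

\begin{proposition}\label{pr_vertex}
Let $u\in L^2_{\rm loc}(\R^{1+n})$ solve $c^{-2}u_{tt}=\Delta u$, and let $s\ge1$. If $u$ is $H^s$ along half of the segments at a vertex, then it is $H^s$ along all of them.
\end{proposition}

Let $(t_0,x_0,\xi')$ be the vertex. We treat the two signs of $\mu$ separately, so fix $\mu=\pm1$ and put $\theta=(t_0,x_0;-\mu,\mu\xi')\in T^*(\R\times\Gamma)$.

\subsection{The Cauchy data}
Let $r$ be the signed Euclidean distance to $\Gamma$, and let $y$ be local coordinates on $\Gamma$. Put $z=(t,y)$ and $\zeta=(\tau,\eta)$. Write $\dd x=J\,\dd r\,\dd y$; the function $J$ is smooth across $\Gamma$. For $\tilde u=J^{1/2}u$, the equation becomes
\begin{equation}\label{side}
D_r^2\tilde u=R\tilde u.
\end{equation}
Here $R$ is a second order differential operator in $z$, smooth up to $r=0$ from each side. Its principal symbol is $\rho=c^{-2}\tau^2-|\eta|_r^2$, where $|\cdot|_r$ is the metric induced on the level sets of $r$.

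We cut off $\tilde u$ in $z$, keeping \eqref{side} near $(t_0,x_0)$. Both $\tilde u$ and $D_r^2\tilde u$ are $L^2$ in $r$ with values in $H^{-2}$. So $\tilde u$ is $C^1$ across $r=0$ with values in $H^{-2}$, and the two sides share the Cauchy data
\[
g_0=\tilde u|_{r=0},\qquad g_1=D_r\tilde u|_{r=0}.
\]
At $\theta$, the limits $\rho_{\rm int}$ and $\rho_{\rm ext}$ are nonzero by the definition of a vertex, and different by \eqref{jump}. Therefore
\begin{equation}\label{roots}
\text{the four roots }\ \pm\sqrt{\rho_{\rm int}},\ \pm\sqrt{\rho_{\rm ext}}\ \text{ are distinct.}
\end{equation}
The real roots are the values of $\sigma$ at $r=0$ on the bicharacteristics over the segments at the vertex. Thus each segment corresponds to one real root.

\subsection{Factorization}
Take one of the four roots. Suppose that it belongs to the side $r>0$; the other side is symmetric. Extend it to a smooth square root $\lambda$ of $\rho$ on $[0,\eps]\times V$, where $V$ is a small conic neighborhood of $\theta$. Outside $V$, continue $\lambda$ as an elliptic symbol that remains real, or remains purely imaginary.

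There is a tangential $S_\lambda$ with principal symbol $\lambda$ such that $R-S_\lambda^2-\ii\partial_rS_\lambda$ has order $-\infty$ in $[0,\eps]\times V$. Indeed, if this error has order at most one and principal symbol $e$, then adding $e/(2\lambda)$ to the symbol of $S_\lambda$ lowers its order by one. We sum these corrections asymptotically. Put
\[
w_\lambda=(D_r+S_\lambda)\tilde u\in C([0,\eps];H^{-3}),\qquad\text{so that}\qquad w_\lambda(0)=g_1+S_\lambda(0)g_0.
\]
Since $(D_r-S_\lambda)(D_r+S_\lambda)=D_r^2-S_\lambda^2-\ii\partial_rS_\lambda$, equation \eqref{side} gives
\begin{equation}\label{first}
B(D_r-S_\lambda)w_\lambda\in C([0,\eps];H^\infty)
\end{equation}
for every tangential $B$ with essential support in $[0,\eps]\times V$. By (F3), this function is also smooth in $(r,z)$ for $r>0$. Fact (F3) applies because there $\WF(\tilde u)\subset\{\sigma^2=\rho\}$. All our cutoffs $B$ have compactly supported kernels.

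\begin{lemma}\label{lem_roots}
{\rm(a)} If $\lambda$ is real, then $w_\lambda(0)$ is $H^{s-1}$ at $\theta$ if and only if $u$ is $H^s$ on the bicharacteristic $\beta$ issued from $\theta$ with $\sigma=\lambda$.

{\rm(b)} If the two roots on one side are imaginary, then for one of them $w_\lambda(0)$ is $H^{s-1}$ at $\theta$.
\end{lemma}

\begin{proof}
(a) Shrink $\eps$ so that $\beta$ stays over $V$ for $0\le r\le\eps$. Take $B$ from (F2), with $B(0)$ elliptic at $\theta$ and with small essential support. Put $W=Bw_\lambda$. By \eqref{first}, $(D_r-S_\lambda)W$ belongs to $C([0,\eps];H^\infty)$ and is smooth for $r>0$.

Suppose that $u$ is $H^s$ on $\beta$. For $r>0$, the set $\WF(W)$ lies in $\{\sigma=\lambda\}$ and over the essential support of $B$. If the latter is small enough, $\tilde u$ is $H^s$ at all such points with $\eps/3\le r\le2\eps/3$. So $W$ is $H^{s-1}$ in that strip. As $s\ge1$, we get $W(r)\in H^{s-1}$ for some $r$. Then $W(0)\in H^{s-1}$ by (F2).

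Conversely, suppose that $w_\lambda(0)$ is $H^{s-1}$ at $\theta$. We may then assume that $W(0)\in H^{s-1}$, and (F2) gives
\[
\langle D_z\rangle^{s-1}B(D_r+S_\lambda)\tilde u\in L^2\big((0,\eps)\times\R^n\big).
\]
The operator on the left has order $s$. It is elliptic on $\beta$, where $\sigma+\lambda=2\lambda\neq0$. So $u$ is $H^s$ on $\beta$, by (F3) and (F1).

(b) On the side $r>0$, choose the root with $\ii\lambda>0$. Suppose that $W$ vanishes near $r=\eps$, and that $W$ and $F=(D_r-S_\lambda)W$ belong to $L^2((0,\eps);H^k)$. Since $\partial_rW=\ii S_\lambda W+\ii F$, G\aa rding's inequality gives
\[
\frac{\dd}{\dd r}\|W\|_{H^{k+1/2}}^2\ge C^{-1}\|W\|_{H^{k+1}}^2-C\|W\|_{H^k}^2-C\|F\|_{H^k}^2 .
\]
To be precise, this is applied to Friedrichs mollifications of $W$ in $z$; the mollifiers have commutators with $S_\lambda$ uniformly bounded on $H^k$. Integrating in $r$, we get $W\in L^2((0,\eps);H^{k+1})$ and $W(0)\in H^{k+1/2}$.

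Now take tangential cutoffs $B_0,B_1,\dots$ with symbols supported in $[0,\eps)\times V$ and equal to $1$ near $(0,\theta)$, each equal to $1$ near the support of the next. By \eqref{first},
\[
(D_r-S_\lambda)B_{j+1}w_\lambda=[D_r-S_\lambda,B_{j+1}]B_jw_\lambda\quad\text{modulo }C([0,\eps];H^\infty),
\]
and the commutator has order zero. Starting from $k=-3$, we gain one derivative at each step. This proves (b).
\end{proof}

\subsection{Two rays determine the others}

\begin{proof}[Proof of Proposition~\ref{pr_vertex}]
By Lemma~\ref{lem_roots}, $g_1+S_\lambda(0)g_0$ is $H^{s-1}$ at $\theta$ for two of the four roots. At a vertex with four segments, both come from (a). At a total reflection, one comes from (a) and one from (b). By \eqref{roots}, the difference of the two operators $S_\lambda(0)$ is elliptic of order one at $\theta$. So $g_0$ is $H^s$ at $\theta$, and then $g_1$ is $H^{s-1}$ there. Hence $g_1+S_\lambda(0)g_0$ is $H^{s-1}$ at $\theta$ for every root, and (a) finishes the proof.
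\end{proof}

\section{Proof of the main result}

The first lemma is the argument of \cite{SU09,SU}. It needs no condition on the rays.

\begin{lemma}\label{lem_K}
For $f\in H_D(\cK)$ we have $\|Kf\|_{H_D}^2\le\|f\|_{H_D}^2-\|Mf\|_{L^2}^2$.
\end{lemma}

\begin{proof}
Let $h=\Lambda_1f$ and let $\phi$ be as in \eqref{back}. Let $w$ solve the wave equation in $(0,T)\times\Omega$ with zero Dirichlet data and with
\begin{equation}\label{w}
\mathbf w(T)=[u(T)-\phi,\ u_t(T)].
\end{equation}
Then $v=u-w$ is the unique finite energy solution of \eqref{back}, so $Kf=\Pi_\cK w(0)$. Since $\phi$ is harmonic, $\nabla\phi$ is orthogonal to $\nabla(u(T)-\phi)$ in $L^2(\Omega)$. So subtracting $\phi$ does not increase the energy, and
\[
\|Kf\|_{H_D}^2\le E_\Omega(\mathbf w(0))=E_\Omega(\mathbf w(T))\le E_\Omega(\mathbf u(T))=\|f\|_{H_D}^2-\|Mf\|_{L^2}^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_reg}
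Assume \eqref{C}, and let $s\ge1$. If $f\in L^2$ is supported in $\cK$ and $Mf\in H^{s-1}_{\rm loc}(\R^n\setminus\bar\Omega)$, then $f\in H^s$.
\end{lemma}

\begin{proof}
Consider the family of segments along which $u$ is $H^s$. Outside $\bar\Omega$ we have $c=1$, and $\mathbf u(T)$ is locally in $H^s\times H^{s-1}$. So $u$ is locally $H^s$ near $\{T\}\times(\R^n\setminus\bar\Omega)$, and the family satisfies (i) by (F1). It satisfies (ii) by definition, (iii) because $u$ is even in $t$, and (iv) by Proposition~\ref{pr_vertex}. Hence it contains every controlled segment.

By \eqref{C} and (F1), $u$ is therefore $H^s$ in a neighborhood of $\{0\}\times\cK$. Take $\chi\in C_0^\infty$ supported in that neighborhood and away from $\Gamma$, with $\chi=1$ near $\{0\}\times\cK$. Then $\chi u$ has compact support, and
\[
(\partial_t^2-c^2\Delta)(\chi u)\in H^{s-1}(\R^{1+n})\subset L^2(\R;H^{s-1}).
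\]
The energy estimate for smooth coefficients gives $f=(\chi u)(0)\in H^s$.
\end{proof}

\begin{proposition}\label{pr_energy}
Assume \eqref{C}. Then $\|f\|_{H^1}\le C\|Mf\|_{L^2}$ for all $f\in H^1$ supported in $\cK$.
\end{proposition}

\begin{proof}
The functions $f\in L^2$ supported in $\cK$ with $Mf\in L^2$ form a Banach space under the norm $\|Mf\|_{L^2}+\|f\|_{L^2}$. By Lemma~\ref{lem_reg} it is contained in $H^1$. The closed graph theorem gives, on that space,
\begin{equation}\label{weak}
\|f\|_{H^1}\le C\big(\|Mf\|_{L^2}+\|f\|_{L^2}\big).
\end{equation}

Let $N$ be the kernel of $M$ in that space. It is finite dimensional by \eqref{weak} and Rellich's theorem, and it consists of smooth functions by Lemma~\ref{lem_reg}. If $f\in N$, then $c^2\Delta f$ is supported in $\cK$ and $M(c^2\Delta f)=\Delta Mf=0$. So $c^2\Delta$ maps $N$ to itself. If $N\ne0$, it therefore contains an eigenfunction $f\in C_0^\infty$, and $|\Delta f|\le C|f|$.

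Put $g=e^{ax_1}f$ with $a>0$. The symbol of $\Delta-2a\partial_1+a^2$ has imaginary part $-2a\xi_1$. By Plancherel's theorem and Poincar\'e's inequality,
\[
2a\|\partial_1g\|_{L^2}\le\|(\Delta-2a\partial_1+a^2)g\|_{L^2}=\|e^{ax_1}\Delta f\|_{L^2}\le C\|g\|_{L^2}\le C'\|\partial_1g\|_{L^2},
\]
with $C'$ independent of $a$. For large $a$ this forces $g=0$, a contradiction. Thus $N=0$.

If the proposition failed, there would be $f_j$ supported in $\cK$ with $\|f_j\|_{H^1}=1$ and $Mf_j\to0$ in $L^2$. A subsequence converges in $L^2$, and then in $H^1$ by \eqref{weak}. Its limit is a nonzero element of $N$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Lemma~\ref{lem_K} and Proposition~\ref{pr_energy} give $\|K\|^2\le1-C^{-2}<1$. Applying $(\Id-K)^{-1}=\sum K^m$ to $(\Id-K)f=\Pi_\cK A_1h$ gives \eqref{series}.
\end{proof}

\section{One escaping branch is not enough}

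We prove Theorem~\ref{thm_counter}. Two wave packets will meet at a flat part of $\Gamma$ and cancel on the ray that leaves outward. Three small slow regions will keep the remaining rays inside $\Omega$.

\subsection{The geometry}
Write $x=(x',x_n)$, and let $\langle a,b\rangle$ denote the vector $ae_1+be_n$. Let $\Omega_0$ be a smooth bounded convex domain in the slab $-\sqrt3<x_n<0$. We take it symmetric about the middle plane of the slab, and containing the part of the slab where $|x'|<3$. Let $\Gamma=\partial\Omega_0$, and let $\Omega$ be a ball centered at $0$ that contains $\bar\Omega_0$. We start with the speed $c_0$ equal to $\sqrt3$ in $\Omega_0$ and to $1$ outside.

At the vertex $(1,0,e_1/2)$, two segments arrive with velocities $V_1,V_2$, and two leave with velocities $V_3,V_4$, where
\[
V_1=\tfrac12\langle1,-\sqrt3\rangle,\quad V_2=\tfrac12\langle3,\sqrt3\rangle,\quad V_3=\tfrac12\langle3,-\sqrt3\rangle,\quad V_4=\tfrac12\langle1,\sqrt3\rangle.
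\]
The second and third lie in $\Omega_0$. The slownesses $\xi^1=V_1$, $\xi^2=V_2/3$ and $\xi^3=V_3/3$ satisfy
\begin{equation}\label{cancel}
\xi^1=2\xi^3-\xi^2.
\end{equation}
At $t=0$ the arriving segments are at $p_1=-V_1$ and $p_2=-V_2$. Note that $p_2$ lies on the middle plane. The slow regions will be centered at
\[
q_1=-2V_1\in\Omega\setminus\bar\Omega_0,\qquad q_2=-\tfrac32V_2\in\Omega_0,\qquad q_3=\tfrac12V_3\in\Omega_0.
\]

\subsection{Verification of \eqref{V}}
For the speed $c_0$, every line through $p_1$ or $p_2$ has a direction that begins a path going to infinity and missing $q_1,q_2,q_3$. There are three cases.

\begin{itemize}
\item On the line through $p_j$ parallel to $V_j$, go to the origin and leave along $V_4$.

\item Any other line through $p_1$ misses $q_1$. Take a direction in which $x_n$ does not decrease. That half-line misses $\bar\Omega_0$.

\item Any other line through $p_2$ misses $q_2$. Take a direction in which $x_n$ does not increase. By convexity and symmetry, the ray meets $\Gamma$ transversally, at a point where the outer normal $\nu$ has $\nu_n\le0$. Since the exterior is slower, there is a transmitted ray, and its slowness is the incident one plus a positive multiple of $\nu$. It never returns to $\bar\Omega_0$. The whole path stays in $x_n\le-\sqrt3/2$, so it misses $q_1$ and $q_3$.
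\end{itemize}

Each of these paths meets $\Gamma$ at most once, at a vertex with four segments. So it persists, and varies continuously, under small changes of its initial point and direction. Once outside the ball $\bar\Omega$, it stays outside. By compactness of the sphere of directions, there are $\delta>0$ and $T>2$ such that
\[
\cK=\bar B(p_1,\delta)\cup\bar B(p_2,\delta)
\]
satisfies \eqref{V} with paths that avoid the balls $B_j=\bar B(q_j,\delta)$. We take $\delta$ so small that these five balls are disjoint and lie in $\Omega\setminus\Gamma$, and that each $B_j$ meets only its own axis among the three lines $\R V_1,\R V_2,\R V_3$. Then \eqref{V} holds for every speed that equals $c_0$ outside the $B_j$.

For each $j\le3$, write $x=\ell V_j/|V_j|+x^\perp$ with $x^\perp\perp V_j$. Choose a smooth $\psi_j\ge0$ supported in the interior of $B_j$, with $\psi_j(q_j)=1$, and independent of $x^\perp$ for small $x^\perp$. Put
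\[
c=\frac{c_0}{1+b(\psi_1+\psi_2+\psi_3)}.
\]
We fix the constant $b$ so large that crossing any $B_j$ along its axis takes longer than $T$.

\subsection{An almost invisible wave}
Let $c_j(\ell)$ be the speed on the axis $\R V_j$ between the origin and the far end of $B_j$, continued as a constant at both ends. Put $\varphi_j(\ell)=\int_0^\ell c_j^{-1}$, so that $\varphi_j=\xi^j\cdot x$ near the origin. For $G_j\in C_0^\infty$ and large $k$, set
\[
U_j=c_j^{1/2}\,G_j(t-\varphi_j,x^\perp)\,e^{\ii k(\varphi_j-t)},\qquad j=1,2,3.
\]
For any function $F$ of one variable, direct differentiation gives
\[
(\partial_t^2-c_j^2\partial_\ell^2)\big(c_j^{1/2}F(t-\varphi_j)\big)=-c_j^2\,(c_j^{1/2})''\,F(t-\varphi_j).
\]
Hence $(\partial_t^2-c_j^2\Delta)U_j=O(1)$ as $k\to\infty$.

Fix a nonzero $g(t,x')\in C_0^\infty$ supported close to $(1,0)$. On the plane $x_n=0$, the map $(t,x')\mapsto(t-\xi^j\cdot x,x^\perp)$ is a linear isomorphism. So we can choose $G_j$, supported close to $(1,0)$, with
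\[
U_j|_{x_n=0}=g\,e^{\ii k(x_1/2-t)},\qquad j=1,2,3.
\]
For $|t|\le T$, define
\[
U=U_1\quad\text{for }x_n>0,\qquad U=2U_3-U_2\quad\text{for }x_n<0.
\]
The packet $U_j$ is concentrated near the point of its axis where $\varphi_j=t-1$. On the side where $U_j$ is used, this point stays between the origin and the far end of $B_j$, by the choice of $b$. So if the support of $g$ is small enough, the following hold. The function $U$ is supported in a fixed compact subset of $\Omega$. We have $c=c_j$ wherever $U_j$ contributes. At $t=0$ only $U_1$ and $U_2$ contribute, and they are supported in the interior of $\cK$.

The function $U$ is continuous across $x_n=0$. By \eqref{cancel}, the terms of order $k$ cancel in the jump of $\partial_nU$. That jump is therefore $m(t,x')e^{\ii k(x_1/2-t)}$, with $m$ smooth, independent of $k$, and supported where $g$ is. We remove it by subtracting from $U$, in $x_n>0$, the function
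\[
x_n\,\chi(kx_n)\,m(t,x')\,e^{\ii k(x_1/2-t)},\qquad\chi\in C_0^\infty(\R),\quad\chi(0)=1.
\]
Its second derivatives are $O(k)$ on a layer of width $O(1/k)$, so they are $O(k^{1/2})$ in $L^2$. The corrected $U$ is smooth in $t$ with values in $H^2$.

Put $U^\sharp(t)=U(t)+U(-t)$ and $f_k=U^\sharp(0)$. Then $f_k\in H_D(\cK)$, $U_t^\sharp(0)=0$, and for large $k$,
\begin{equation}\label{quasi}
\|f_k\|_{H_D}\ge k/C,\qquad \sup_{0\le t\le T}\|(\partial_t^2-c^2\Delta)U^\sharp\|_{L^2}\le Ck^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_counter}]
We have checked \eqref{V}. Let $u$ solve \eqref{wave} with $f=f_k$. By \eqref{quasi} and Duhamel's formula, $u-U^\sharp$ is $O(k^{1/2})$ in the energy norm at $t=T$.

Let $w$ be as in \eqref{w}. Subtracting the harmonic extension is a linear operation that does not increase the energy. It leaves $U^\sharp(T)$ unchanged, because $U^\sharp$ vanishes near $\partial\Omega$. So $w-U^\sharp$ is also $O(k^{1/2})$ in the energy norm at $t=T$. By Duhamel's formula for the Dirichlet problem, the same holds at $t=0$. Therefore
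\[
\|(\Id-K)f_k\|_{H_D}=\|\Pi_\cK(f_k-w(0))\|_{H_D}\le Ck^{1/2}\le C'k^{-1/2}\|f_k\|_{H_D}.
\]
For real-valued sources, take the larger of the real and imaginary parts of $f_k$. Thus $\Id-K$ is not bounded below, and $\|K\|\ge1$. Lemma~\ref{lem_K} gives $\|K\|=1$.
\end{proof}

\end{document}
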